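\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HN}{\mathbb{H}^N}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Radial fast diffusion without barriers]{Radial fast diffusion on the hyperbolic space\\ without barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Grillo and Muratori on the equation $u_t=\Delta(u^m)$ in $\HN$, for $N\ge2$ and $\frac{N-2}{N+2}<m<1$: at the extinction time $T$, a nonnegative radial solution approaches a separable one in relative error, and so do its radial derivatives. The argument rests on the identity $(-\Delta)^{-1}u(t)=\int_t^Tu^m\dd s$. We first prove convergence in relative error for this potential, identifying its limit through the equality case of H\"older's inequality. The B\'enilan--Crandall inequality then allows us to differentiate in time. The global Harnack principle is obtained along the way.
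\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This note is about the extinction of solutions to the \emph{Fast Diffusion Equation}
\begin{equation}\label{fde}
\begin{cases}
u_t=\Delta(u^m) & \text{in } \HN\times(0,\infty),\\
u=u_0\ge0 & \text{on } \HN\times\{0\},
\end{cases}
\qquad m_s:=\frac{N-2}{N+2}<m<1,
\end{equation}
on the hyperbolic space of dimension $N\ge2$. The datum is \emph{radial}, that is, a function of the distance $r$ from a fixed pole $o$. If it is sufficiently integrable, the solution vanishes identically from a finite time $T$ on \cite{BGV08}.

The same happens for the Dirichlet problem in a bounded Euclidean domain. In that setting Berryman and Holland \cite{BH} showed that the extinction is described by separable solutions. DiBenedetto, Kwong and Vespri \cite{DKV} proved a global Harnack principle, and Bonforte, Grillo and V\'azquez \cite{BGV12} obtained convergence in relative error. On $\HN$ the relevant separable solution is
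\[
\mathcal V(r,t)=\Big(1-\frac tT\Big)^{\frac1{1-m}}V^{\frac1m}(r),
\]
where $V$ is the unique positive radial solution, found by Mancini and Sandeep \cite{MS}, of
\begin{equation}\label{stat}
-\Delta V=\frac1{(1-m)T}\,V^{\frac1m},\qquad V\in H^1(\HN).
\end{equation}

Our purpose is to give a simpler proof of the following result of Grillo and Muratori \cite[Theorem 1.1]{GM}. Formula \eqref{main0} is proved in Section \ref{sec:rel}, and the remaining assertions in Section \ref{sec:der}.

\begin{thm}[relative error and radial derivatives]\label{thm:main}
Let $u_0\ge0$ be radial and not identically zero. Assume that $u_0\in L^q(\HN)$ for some $q\in[1,\infty)$ with $q>N(1-m)/2$. Let $u$ be the solution of \eqref{fde} and $T$ its extinction time. Then
\begin{equation}\label{main0}
\lim_{t\to T^-}\Big\|\frac{u(t)}{\mathcal V(t)}-1\Big\|_\infty=0,
\end{equation}
and for every integer $k\ge1$
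\begin{equation}\label{main1}
\lim_{t\to T^-}\Big\|\partial_r^k\Big(\frac{u(t)}{\mathcal V(t)}\Big)\Big\|_\infty=0 .
\end{equation}
Furthermore, the smooth function $F_k=\big(-\frac m{N-1}\big)^kV^{-1/m}\,\partial_r^k(V^{1/m})$ tends to $1$ as $r\to\infty$, and
\begin{equation}\label{main2}
\lim_{t\to T^-}\bigg\|\frac{\partial_r^ku(t)}{(-1)^k\big(\frac{N-1}m\big)^k\,\mathcal V(t)}-F_k\bigg\|_\infty=0 .
\end{equation}
\end{thm}

The proof also yields the next estimates, which are likewise due to \cite{GM}.

\begin{thm}[global Harnack principle and derivative bounds]\label{thm:ghp}
Let $u$ be as in Theorem \ref{thm:main} and let $\varepsilon\in(0,T)$. There are positive constants $C$ and $C_{j,k}$ such that, for all $r\ge0$, $t\in[\varepsilon,T)$ and integers $j,k\ge0$,
\begin{gather}
C^{-1}\le\frac{u(r,t)}{(1-t/T)^{\frac1{1-m}}\,e^{-\frac{N-1}mr}}\le C,\label{ghp}\\
|\partial_r^k\partial_t^ju(r,t)|\le C_{j,k}\,u(r,t)^{1-j(1-m)}.\label{derb}
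\end{gather}
\end{thm}

The proof in \cite{GM} starts from a Lyapunov argument, which gives convergence away from the pole and from infinity. It then builds barriers near the pole, at infinity from above and from below, and for the relative error itself. The last of these requires a delicate approximation of $V$ by ground states on balls. We need none of these constructions, and we do not use the variational characterization of $V$ or its known decay. A single elementary inequality, \eqref{key} below, bounds $u^m$ on both sides by time difference quotients of the potential of $u$. Different choices of the time step give the upper bound, the lower bound and the convergence in relative error.

Several of our tools come from earlier work. The use of potentials goes back to Pierre \cite{Pi}, and its combination with time monotonicity is the Green function method of Bonforte and V\'azquez \cite{BV}. That method was applied to fast diffusion on bounded domains in \cite{BII,BF24}, which contain inequalities of the type \eqref{key} and the resulting smoothing and boundary estimates. The monotone quotient of Lemma \ref{lem:norms} is the dual Rayleigh quotient of Bonforte, Ibarrondo and Ispizua \cite{BII}, a variant of the one in \cite{BH}. Section \ref{sec:rel} is the classical monotone density argument of Tauberian theory \cite[Section 1.7]{BGT}. Section \ref{sec:der} follows the scheme of \cite{DKV,GM}, namely rescaling and interpolation.

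The closest precedent for our treatment of the relative error is the work of Bonforte and Figalli \cite[Section 4]{BF21}; see also \cite{KY}. They use the Green function and time monotonicity to bound the relative error by an integral norm, assuming that it is already uniformly small, a fact supplied by \cite{BGV12}. Bhakta, Ganguly, Karmakar and Mazumdar \cite{BGKM} adapted this technique to $\HN$ and complemented \eqref{main0} with a rate when $m<1/2$ and $3\le N\le5$. Here no smallness is assumed, because we prove convergence for the potential first. The other simplifications are a single iteration that reaches both $L^\infty$ and $L^1$, and the identification of the limit by H\"older's inequality in place of a Lyapunov argument.

\subsection{Preliminaries}
As in \cite[Section 2]{GM}, the solution $u$ is the increasing limit of the solutions $u_n$ of homogeneous Dirichlet problems in the balls $B_n(o)$, say with data $\min\{u_0,n\}$. We refer to \cite{BGV08,GMP} for well-posedness. We set
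\[
\alpha=\frac1{1-m},\qquad\text{so that}\quad m\alpha=\alpha-1 .
\]
The following four facts are all that we take from the theory of \eqref{fde} and \eqref{stat}.

\begin{itemize}
\item[(A)] The solution is radial and nonnegative, $\|u(t)\|_q\le\|u_0\|_q$, and
\[
u(t)-u(s)=\Delta\int_s^tu^m(\sigma)\dd\sigma\quad\text{in }\mathcal D'(\HN),\qquad 0<s<t .
\]
These properties pass from $u_n$ to $u$ by monotone convergence. By the definition of the extinction time, which is finite \cite{BGV08}, $u(T)=0$ and $u(t)\not\equiv0$ for $t<T$.

\item[(B)] The function $t\mapsto t^{-\alpha}u(x,t)$ is nonincreasing (B\'enilan and Crandall \cite{BC}). Indeed, for $\lambda\ge1$ the function $\lambda^{-\alpha}u_n(x,\lambda t)$ solves the same Dirichlet problem as $u_n$ with a smaller datum, so it lies below $u_n$.

\item[(C)] A weak solution $v$ of $v_t=\Delta(v^m)$ with $K^{-1}\le v\le K$ in $B_1(x_0)\times(-\rho,\rho)$ is smooth there, and $|\nabla^k\partial_t^jv(x_0,0)|\le C(K,\rho,j,k,m,N)$. This is interior regularity for uniformly parabolic equations \cite{LSU}. The constant does not depend on $x_0$, since all unit balls are isometric. (Where $u$ is locally bounded, Caccioppoli's inequality for $u_n\le u$ gives $\nabla u^m\in L^2_{\rm loc}$, so $u$ is a weak solution in the usual sense.)

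\item[(D)] Problem \eqref{stat} has exactly one positive solution that is radial about $o$ \cite{MS}.
\end{itemize}

Replacing $u(r,t)$ by $T^{-\alpha}u(r,Tt)$ and $V$ by $T^{-m\alpha}V$, we may and do assume that $T=1$. We write $A\lesssim B$ if for every $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ such that $A\le C_\varepsilon B$ for all $t\in[\varepsilon,1)$ and all $r$. We write $A\asymp B$ if $A/B$ lies between two positive constants.

Let $\psi(r)=(\sinh r)^{N-1}$. For radial $f$ we normalize the volume so that $\int f=\int_0^\infty f\psi\dd r$, and we put
\[
M_f(r)=\int_0^rf\psi\dd s,\qquad g(r)=\int_r^\infty\frac{\mathrm{d}s}{\psi(s)},\qquad \Gamma=\min\{1,g\}.
\]
Since $\Delta f=\psi^{-1}\partial_r(\psi\,\partial_rf)$, the Green operator acts on radial functions by
\begin{equation}\label{green}
\G f(r)=\int_r^\infty\frac{M_f(s)}{\psi(s)}\dd s=\int_0^\infty\min\{g(r),g(s)\}\,f(s)\psi(s)\dd s .
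\end{equation}
It is symmetric and satisfies $-\Delta\G f=f$ in $\mathcal D'(\HN)$.

As $r\to\infty$, $e^{(N-1)r}g(r)$ has a finite positive limit. Near $r=0$, $g$ behaves like $r^{2-N}$, or like $|\log r|$ if $N=2$. Hence
\begin{equation}\label{gint}
\Gamma\asymp e^{-(N-1)r},\qquad \Gamma\in L^\kappa\ \text{ if }\kappa>1,\qquad g\in L^\kappa\ \text{ if }\ 1-\tfrac2N<\tfrac1\kappa<1 .
\end{equation}

\subsection{Plan of the paper}
Section \ref{sec:est} contains the basic inequality and the pointwise bounds that follow from it. In Section \ref{sec:pot} we show that the rescaled potential converges in relative error, and in Section \ref{sec:rel} we transfer this to the solution. Derivatives are treated in Section \ref{sec:der}.

\section{Estimates from above and from below}\label{sec:est}

In this section we turn an integral bound into a pointwise bound with the sharp spatial decay. The result will be applied twice: with $\beta=0$ to regularize the solution, and with $\beta=\alpha$ to control it up to the extinction time.

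\begin{pro}\label{pro:above}
Let $\beta\in\{0,\alpha\}$. Suppose that $\|u(t)\|_a\lesssim(1-t)^\beta$ for some $a\in[1,\infty)$ with $a>N(1-m)/2$. Then $u^m\lesssim(1-t)^{m\beta}\,\Gamma$.
\end{pro}

Two lemmas are needed. The first collects elementary properties of $\G$.

\begin{lem}\label{lem:green}
Let $f\ge0$ be radial. Then
\begin{gather}
\|\G f\|_b\le C_{a,b}\|f\|_a\qquad\text{if }1\le a<b\le\infty\text{ and }\tfrac1a-\tfrac1b<\tfrac2N,\label{young}\\
\Big(\int\Gamma f\Big)\,\Gamma\le\G f\le C\big(\|f\|_1+\|f\|_\infty\big)\,\Gamma .\label{twos}
\end{gather}
\end{lem}

\begin{proof}
Let $a'$ be the conjugate exponent of $a$ and set $1/\kappa=1/a'+1/b$. Then $g\in L^\kappa$ by \eqref{gint}. The kernel in \eqref{green} is at most $g(r)^{\kappa/b}g(s)^{\kappa/a'}$, so H\"older's inequality gives $\G f\le g^{\kappa/b}\|g\|_\kappa^{\kappa/a'}\|f\|_a$. Taking the $L^b$ norm proves \eqref{young}.

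The kernel also lies between $\Gamma(r)\Gamma(s)$ and $g(r)$. This gives the lower bound in \eqref{twos} and the estimate $\G f\le\|f\|_1\,g$. Finally, $\G f\le C\|f\|_N\le C(\|f\|_1+\|f\|_\infty)$ by \eqref{young}.
\end{proof}

\begin{lem}\label{lem:key}
For $t\in(0,1]$ the potential $U(t)=\G u(t)$ satisfies
\begin{equation}\label{rep}
U(t)=\int_t^1u^m(s)\dd s .
\end{equation}
Moreover, for $t\in(0,1)$ and almost everywhere in space,
\begin{equation}\label{key}
\Big(1+\frac ht\Big)^{1-\alpha}\,\frac{U(t)-U(t+h)}h\le u^m(t)\le\Big(1-\frac ht\Big)^{1-\alpha}\,\frac{U(t-h)-U(t)}h .
\end{equation}
The left inequality holds for $0<h\le1-t$ and the right one for $0<h<t$.
\end{lem}

\begin{proof}
By (A), both sides of \eqref{rep} have Laplacian $-u(t)$. Their difference is a radial harmonic function on $\HN$, hence a constant. The left side belongs to $L^b$ for some $b<\infty$ by \eqref{young}, and the right side belongs to $L^{q/m}$. Since $\HN$ has infinite volume, the constant is zero.

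By (B), $u^m(s)\le(1+h/t)^{\alpha-1}u^m(t)$ for $s\in[t,t+h]$, and $u^m(s)\ge(1-h/t)^{\alpha-1}u^m(t)$ for $s\in[t-h,t]$. Integrating in $s$ and using \eqref{rep} gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:above}]
Take $h=\frac t2(1-t)^{(1-m)\beta}$ in the right inequality of \eqref{key}. Then $u^m(t)\le2^{\alpha-1}U(t-h)/h$, with $t-h\ge t/2$ and $(1-t+h)^\beta\le2^\beta(1-t)^\beta$. Therefore
\begin{equation}\label{gain}
\|U(t)\|\lesssim(1-t)^\beta\quad\Longrightarrow\quad\|u^m(t)\|\lesssim(1-t)^{m\beta},
\end{equation}
where $\|\cdot\|$ is any $L^b$ norm or the norm $f\mapsto\|f/\Gamma\|_\infty$.

Let $I$ be the set of all $\theta\ge0$ such that $\|u(t)\|_{1/\theta}\lesssim(1-t)^\beta$. It contains $\theta_0=1/a$, and it is an interval by H\"older's inequality. Combining \eqref{young} with \eqref{gain}, and noting that $\|u^m\|_{1/(m\theta')}=\|u\|_{1/\theta'}^m$, we get the rule
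\[
\theta\in I\cap(0,1],\quad\theta'\ge0,\quad0<\theta-m\theta'<\tfrac2N\qquad\Longrightarrow\qquad\theta'\in I .
\]
We apply it in both directions. Since $(1-m)\theta_0<2/N$, we can choose an integer $n$ such that $\eta=\theta_0/n$ satisfies $(1-m)\theta_0+m\eta<2/N$. The step $\theta'=\theta-\eta$ is then allowed whenever $\eta\le\theta\le\theta_0$, and after $n$ steps we find $0\in I$. In the other direction, every $\theta'$ slightly smaller than $\theta/m$ is allowed. Thus $\theta\in I\cap(0,1]$ implies $[0,\theta/m)\subset I$, and since $m<1$ we find $1\in I$ after finitely many steps.

We have shown that $\|u(t)\|_1+\|u(t)\|_\infty\lesssim(1-t)^\beta$. By \eqref{twos}, $U\lesssim(1-t)^\beta\Gamma$, and one more use of \eqref{gain} concludes the proof.
\end{proof}

\begin{cor}\label{cor:fixed}
We have $u^m\lesssim\Gamma$, and $u^m\asymp\Gamma$ for $t$ in any compact subset of $(0,1)$. In particular, $u$ is positive and smooth in $\HN\times(0,1)$.
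\end{cor}

\begin{proof}
The upper bound is Proposition \ref{pro:above} with $\beta=0$ and $a=q$. For the lower bound take $h=1-t$ in the left inequality of \eqref{key}. Since $U$ is nonincreasing in time, \eqref{twos} gives, for $0<t\le t_1<1$,
\[
u^m(t)\ge t^{\alpha-1}U(t)\ge t^{\alpha-1}U(t_1)\ge t^{\alpha-1}\Big(\int\Gamma u(t_1)\Big)\Gamma .
\]
The last integral is positive because $u(t_1)\not\equiv0$. Smoothness follows from (C).
\end{proof}

\begin{oss}
The hypothesis $m>m_s$ has not been used so far. Corollary \ref{cor:fixed} therefore also gives the two-sided spatial bound proved in \cite{GM} for $0<m\le m_s$.
\end{oss}

\section{Convergence of the rescaled potential to the stationary profile}\label{sec:pot}

We now introduce the rescaled solution $w(t)=(1-t)^{-\alpha}u(t)$ and prove the analogue of \eqref{main0} for its potential.

\begin{pro}\label{pro:pot}
We have $V=\alpha\,\G(V^{1/m})\asymp\Gamma$, and
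\[
\lim_{t\to1^-}\Big\|\frac{\alpha\,\G w(t)}V-1\Big\|_\infty=0 .
\]
\end{pro}

Let $p=(1+m)/m$ be the conjugate exponent of $1+m$. The hypothesis $m>m_s$ is equivalent to each of the inequalities
\begin{equation}\label{subcrit}
\frac1{1+m}-\frac1p<\frac2N,\qquad1+m>\frac{N(1-m)}2 .
\end{equation}
The only information that we need from energy estimates is that two integrals have the same limit.

\begin{lem}\label{lem:norms}
There exists $L\in(0,\infty)$ such that
\[
\lim_{t\to1^-}\int w^{1+m}(t)=\lim_{t\to1^-}\alpha\int w(t)\,\G w(t)=L .
\]
\end{lem}

\begin{proof}
For $t\in(0,1)$ define
\[
H=\int uU,\qquad Y=\int u^{1+m},\qquad E=\int|\nabla u^m|^2 .
\]
By Corollary \ref{cor:fixed} and \eqref{rep}, $H$ and $Y$ are finite and positive, and $H\lesssim1-t$. We claim that $H$ and $Y$ are locally absolutely continuous and that, for almost every $t$,
\begin{equation}\label{ident}
H'=-2Y,\qquad Y'=-(1+m)E,\qquad Y^2\le HE .
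\end{equation}

The symmetry of $\G$ gives $H(t)-H(s)=\int(u(t)+u(s))(U(t)-U(s))$. By \eqref{rep} and dominated convergence, $H\in C^1$ and $H'=-2Y$.

Next let $\chi_n(r)=\chi(r-n)$, where $\chi$ is smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Then
\[
\frac1{1+m}\frac{\mathrm d}{\mathrm dt}\int u^{1+m}\chi_n=-\int|\nabla u^m|^2\chi_n+\frac12\int u^{2m}\Delta\chi_n .
\]
The last term is $\lesssim\int_{\{r>n\}}\Gamma^2$, uniformly in $n\ge1$. Integrating in time and letting $n\to\infty$ proves the assertions on $Y$.

Finally, $M=M_{u(t)}$ is bounded and vanishes at $r=0$, while $u^m$ and $U$ vanish at infinity. Integration by parts gives
\begin{equation}\label{parts}
Y=-\int_0^\infty M\,\partial_r(u^m)\dd r,\qquad H=\int_0^\infty\frac{M^2}\psi\dd r .
\end{equation}
Hence $Y^2\le HE$ by the Cauchy--Schwarz inequality, and the claim is proved.

Consider the quotient $Q=YH^{-(1+m)/2}$. By \eqref{ident},
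\[
\frac{Q'}Q=-(1+m)\Big(\frac EY-\frac YH\Big)\le0,\qquad\big(H^{\frac{1-m}2}\big)'=-\frac Q\alpha .
\]
By \eqref{young} and \eqref{subcrit}, $H\le\|u\|_{1+m}\|U\|_p\le CY^{2/(1+m)}$, so $Q$ is bounded away from zero. Thus $Q$ decreases to a limit $Q_1>0$ as $t\to1^-$. Since $H\to0$, it follows that $H^{(1-m)/2}/(1-t)\to Q_1/\alpha$. Using $1+(1+m)\alpha=2\alpha$, we obtain
\[
\int w\,\G w=\frac H{(1-t)^{2\alpha}}\to\Big(\frac{Q_1}\alpha\Big)^{2\alpha},\qquad
\int w^{1+m}=Q\Big(\int w\,\G w\Big)^{\frac{1+m}2}\to\alpha\Big(\frac{Q_1}\alpha\Big)^{2\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:pot}]
By Lemma \ref{lem:norms} and Corollary \ref{cor:fixed}, $\|u(t)\|_{1+m}\lesssim(1-t)^\alpha$. In view of \eqref{subcrit}, Proposition \ref{pro:above} applies with $\beta=\alpha$ and $a=1+m$. It gives
\begin{equation}\label{dom}
w\lesssim\Gamma^{1/m},\qquad\text{where }\Gamma^{1/m}\in L^1\cap L^\infty .
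\end{equation}
Take any sequence $t_n\to1^-$. Along a subsequence, $w(t_n)\rightharpoonup W$ weakly in $L^{1+m}$, where $W$ is radial, $0\le W\le C\Gamma^{1/m}$ and $\int W^{1+m}\le L$.

We first show that the potentials converge. The functions $D_n=M_{w(t_n)}-M_W$ tend to zero pointwise, by weak convergence. They satisfy $D_n(0)=0$ and $|\partial_rD_n|\le C\Gamma^{1/m}\psi\in L^1(0,\infty)$. Hence they tend to zero uniformly on $[0,\infty)$, and $|D_n|\le CM_{\Gamma^{1/m}}$. By \eqref{green},
\[
|\G w(t_n)-\G W|\le\min\Big\{\|D_n\|_\infty\,g,\ \int_0^\infty\frac{|D_n|}\psi\dd s\Big\}.
\]
The integral tends to zero by dominated convergence, because $\int_0^\infty M_{\Gamma^{1/m}}/\psi\dd s=\|\G(\Gamma^{1/m})\|_\infty$ is finite. Therefore
\begin{equation}\label{potconv}
\big\|(\G w(t_n)-\G W)/\Gamma\big\|_\infty\to0 .
\end{equation}

We now identify $v=\alpha\,\G W$. By \eqref{potconv}, $\alpha\,\G w(t_n)\to v$ strongly in $L^p$, so Lemma \ref{lem:norms} gives $\int Wv=L$. On the other hand, \eqref{rep} says that $\alpha\,\G w(t)$ is an average of later values of $w^m$:
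\[
\alpha\,\G w(t)=\int_t^1\frac{\alpha(1-s)^{\alpha-1}}{(1-t)^\alpha}\,w^m(s)\dd s .
\]
Since $\|w^m(s)\|_p\to L^{1/p}$, Minkowski's inequality gives $\|v\|_p\le L^{1/p}$. Consequently
\[
L=\int Wv\le\|W\|_{1+m}\|v\|_p\le L^{\frac1{1+m}}L^{\frac1p}=L .
\]
So equality holds in H\"older's inequality. The functions $W^{1+m}$ and $v^p$ are then proportional, and both have integral $L$. This means that $v=W^m$.

It follows that $v=\alpha\,\G(v^{1/m})$, so that $-\Delta v=\alpha v^{1/m}$. By \eqref{twos}, $v\asymp\Gamma$; in particular $v$ is positive and belongs to $L^2$. As in \eqref{parts},
\[
\int|\nabla v|^2=\alpha^2\int_0^\infty\frac{M_W^2}\psi\dd r=\alpha\int Wv<\infty .
\]
Hence $v=V$ by (D). As the sequence $t_n$ was arbitrary, \eqref{potconv} completes the proof.
\end{proof}

\section{Passage to the relative error}\label{sec:rel}

Here we prove \eqref{main0} and \eqref{ghp}. By Proposition \ref{pro:pot},
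\[
U(t)=\frac{(1-t)^\alpha}\alpha\,V\,\big(1+o(1)\big)\qquad\text{as }t\to1^-,
\]
where here and below $o(1)$ is uniform in $r\ge0$. Fix $\delta\in(0,1)$, take $h=\delta(1-t)$ on both sides of \eqref{key}, and divide by $(1-t)^{\alpha-1}V$. Since $h/t\to0$, we find
\[
\frac{1-(1-\delta)^\alpha}{\alpha\delta}+o(1)\le\frac{w^m(t)}V\le\frac{(1+\delta)^\alpha-1}{\alpha\delta}+o(1).
\]
Both outer fractions tend to $1$ as $\delta\to0$. Hence $w^m(t)/V\to1$ uniformly, which is \eqref{main0}.

Since $V\asymp\Gamma\asymp e^{-(N-1)r}$, this also proves \eqref{ghp} for $t$ close to $1$. Corollary \ref{cor:fixed} covers the rest of $[\varepsilon,1)$.\qed

\section{Bounds and limits for derivatives}\label{sec:der}

It remains to prove \eqref{derb}, \eqref{main1} and \eqref{main2}.

\begin{proof}[Proof of \eqref{derb}]
Fix $t_0\in[\varepsilon,1)$ and a point $x_0$ at distance $r_0$ from $o$. Put $\lambda=(1-t_0)^\alpha\Gamma(r_0)^{1/m}$, so that $\lambda\asymp u(r_0,t_0)$ and $\lambda^{1-m}\le1-t_0$. The function
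\[
\tilde u(x,s)=\lambda^{-1}u\big(x,t_0+\lambda^{1-m}s\big)
\]
solves the fast diffusion equation. For $|s|<\varepsilon/2$, the time $t=t_0+\lambda^{1-m}s$ satisfies $t\ge\varepsilon/2$ and $\frac12\le\frac{1-t}{1-t_0}\le\frac32$. By \eqref{ghp}, $\tilde u\asymp1$ in $B_1(x_0)\times(-\varepsilon/2,\varepsilon/2)$, with constants independent of $(x_0,t_0)$. So (C) bounds $\nabla^k\partial_s^j\tilde u(x_0,0)$ uniformly. Since rays from $o$ are unit-speed geodesics, $|\partial_r^kf|\le|\nabla^kf|$ for smooth radial $f$. Scaling back gives \eqref{derb}.
\end{proof}

\begin{proof}[Proof of \eqref{main1} and \eqref{main2}]
Let $W=V^{1/m}$. The separable solution $(1-t)^\alpha W$ also obeys \eqref{ghp}, so the preceding proof applies to it as well. Thus, for every $k$,
\begin{equation}\label{bothb}
|\partial_r^kw(t)|+|\partial_r^kW|\le C_kW\qquad\text{for all }r\ge0,\ t\in[\tfrac12,1).
\end{equation}
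Let $\varphi=w/W-1$. Each $\partial_r^k\varphi$ is a polynomial in the ratios $\partial_r^jw/W$ and $\partial_r^jW/W$, so it is bounded uniformly for $t\in[\frac12,1)$. Moreover $\|\varphi(t)\|_\infty\to0$ by \eqref{main0}. We now use Landau's inequality
\begin{equation}\label{landau}
\|\partial_rf\|_\infty^2\le4\,\|f\|_\infty\|\partial_r^2f\|_\infty,
\end{equation}
which holds on any half-line $[R,\infty)$ by Taylor's formula. Applying it successively to $\varphi,\partial_r\varphi,\dots$ gives \eqref{main1}.

By Leibniz's rule, \eqref{main0}, \eqref{main1} and \eqref{bothb},
\[
\frac{\partial_r^kw}W-\frac{\partial_r^kW}W=\sum_{j=0}^k\binom kj\,\partial_r^j\varphi\;\frac{\partial_r^{k-j}W}W\longrightarrow0
\]
uniformly as $t\to1^-$. This is \eqref{main2}.

We finally check that $F_k\to1$. Since $V=\alpha\,\G W$ and $M_W(s)\to\|W\|_1$ as $s\to\infty$, formula \eqref{green} gives $V/g\to\alpha\|W\|_1$. Hence $z(r)=e^{(N-1)r/m}W(r)$ has a limit $l\in(0,\infty)$ at infinity. All derivatives of $z$ are bounded, by \eqref{bothb}. Applying \eqref{landau} on $[R,\infty)$ to $z-l,\partial_rz,\dots$ and letting $R\to\infty$, we get $\partial_r^jz\to0$ for every $j\ge1$. Differentiating $W=e^{-(N-1)r/m}z$ then gives
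\[
\lim_{r\to\infty}\frac{\partial_r^kW}W=\Big(-\frac{N-1}m\Big)^k ,
\]
that is, $F_k\to1$. This completes the proof of Theorems \ref{thm:main} and \ref{thm:ghp}.
\end{proof}

\end{document}
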